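\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}[theorem]

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\lin}{\operatorname{lin}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ck}{\omega_1^{ck}}
\renewcommand{\phi}{\varphi}

\title[Separation Axioms Between Hausdorff and Regular]{The Complexity of the Separation Axioms Between Hausdorff and Regular}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Each countable linear ordering $L$ gives a separation axiom $S_L$, which asks for a chain of open sets of type $L$ between any two points.
The Hausdorff, Urysohn and completely Hausdorff axioms are the cases $L=1,2,\eta$.
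We calculate the index set of every $S_L$ among the countable, second countable spaces.
It is $\Pi^0_{2n+1}$ complete if $L$ has $n$ elements, $\Pi^0_{\omega+2}$ complete if $L$ is $\omega$, $\omega^*$ or $\zeta$, and $\Sigma^1_1$ complete in all other cases.
Completeness persists within every $S_M$ that does not imply $S_L$ for computable spaces.
We also determine all implications between these axioms in countable spaces.
This extends results of DeLapo and Gonzalez for $L=1$ and $L=2$.
\end{abstract}

\maketitle

\section{Introduction}

The complexity of an index set tells us how far the definition of a property can be simplified.
In general topology this question is most interesting when the usual definition quantifies over arbitrary open sets, which are second-order objects even in a countable space.
DeLapo and Gonzalez \cite{DG} took up the question for the countable, second countable (CSC) spaces of Dorais \cite{Dor}.
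They proved that the axioms $T_0$, $T_{\frac12}$, $T_1$, $T_2$, $T_{2\frac12}$, $T_3$ are complete at the levels $\Pi^0_2$, $\Pi^0_4$, $\Pi^0_2$, $\Pi^0_3$, $\Pi^0_5$, $\Pi^0_5$ respectively, each within the class before it.
Separation axioms have also been studied in the reverse mathematics of CSC spaces \cite{Gen}, through index sets of quasi-Polish spaces \cite{dBKS}, and through enumeration degrees \cite{KNP}.

The step from $T_{2\frac12}$ to $T_3$ passes over infinitely many axioms.
The best known is the completely Hausdorff axiom, which says that continuous real functions separate points.
Below it lie the axioms $S(n)$ of Viglino \cite{Vig} and of Porter and Votaw \cite{PV}, who also gave transfinite versions.
Humke and Solomon \cite{HS} indexed such axioms by order types and showed that distinct ordinals give distinct classes of spaces.
Conventions for infinite chains vary, and we use the following one.

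\begin{definition}\label{def:SL}
Let $L$ be a nonempty countable linear ordering.
A space is $\boldsymbol{S_L}$ if for any distinct points $x,y$ there are open sets $(U_l)_{l\in L}$ such that $x\in U_l$ and $y\notin\cl U_l$ for all $l$, and $\cl U_l\subseteq U_m$ whenever $l<m$.
\end{definition}

We write $n$ for the ordering with $n$ elements, $\zeta$ and $\eta$ for the order types of the integers and the rationals, and $L^*$ for the reverse of $L$.
Then $S_1$ is $T_2$, $S_2$ is $T_{2\frac12}$, $S_n$ is $S(n)$, and $S_\eta$ is the completely Hausdorff axiom.
A $T_3$ CSC space satisfies every $S_L$.
Our main result locates all of these axioms.

\begin{theorem}\label{thm:main}
Let $L$ be a nonempty countable linear ordering.
\begin{enumerate}
\item If $L$ has $n$ elements, the $S_L$ spaces are $\Pi^0_{2n+1}$ complete within the CSC spaces.
\item If $L$ is $\omega$, $\omega^*$ or $\zeta$, they are $\Pi^0_{\omega+2}$ complete within the CSC spaces.
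\item In every other case, they are $\Sigma^1_1$ complete within the CSC spaces.
\end{enumerate}
Moreover, for every nonempty countable linear ordering $M$, either every computable $S_M$ space is $S_L$, or the same completeness holds within the $S_M$ spaces.
\end{theorem}

\noindent The cases $n=1$ and $n=2$ are due to DeLapo and Gonzalez.
From $n=3$ on, it is not evident that $S_n$ is even hyperarithmetic, because the middle sets of a chain cannot be taken to be basic.
The theorem shows that the second-order quantifier can be removed up to length $\omega$, and that it cannot be removed at length $\omega+1$.
The case $L=\eta$ deserves its own statement.

\begin{corollary}\label{cor:CH}
The completely Hausdorff spaces are $\Sigma^1_1$ complete within the $T_{2\frac12}$ spaces, and indeed within the $S_M$ spaces for every computable scattered $M$.
\end{corollary}

To prove the last sentence of Theorem~\ref{thm:main} we need to know when one axiom implies another.
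The \textbf{rays} of $L$ are the orderings $L_{\geq l}$ and $(L_{\leq l})^*$ for $l\in L$.
For scattered $M$, let $\widehat M$ be the countable ordering obtained by putting one point into each Dedekind gap of $M$.
An ordering $P$ \textbf{fits} $M$ if there is an $a\in\widehat M$ such that $P_{\leq p}$ embeds in $\widehat M_{\geq a}$ for every $p\in P$.

\begin{theorem}\label{thm:implications}
Let $L$ and $M$ be nonempty countable linear orderings.
Every $S_M$ CSC space is $S_L$ if and only if either $M$ is not scattered, or each ray of $L$ fits $M$ or $M^*$.
\end{theorem}

\noindent For example, $S_\omega$ implies $S_\zeta$, and $S_{\omega+\omega^*}$ implies $S_{\omega+1+\omega^*}$, but $S_\omega$ does not imply $S_{\omega+1}$.

Several of our tools have older sources.
The modules in Section~\ref{sec:finite} iterate the pattern of the $T_{2\frac12}$ construction in \cite{DG}.
The device of replacing each point of a space by a dense set of rationals comes from Roy's lattice space \cite{Roy}.
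For finite $L$, the space $K(L)$ used below is an interval of the Khalimsky line \cite{KKM}.
We also rely on structure theorems for scattered orderings due to Laver \cite{Lav} and Montalb\'an \cite{Mon}, which we state where they are used.

There are two further sections.
Section~\ref{sec:two} sets up chains and treats the axioms of hyperarithmetic complexity.
Section~\ref{sec:three} studies linear orderings as connected spaces, proves Theorem~\ref{thm:implications}, and finishes the proof of Theorem~\ref{thm:main}.

\section{Separation Principles Up to Length $\omega$}\label{sec:two}

We first fix our terms and prove two general lemmas.
We then give the upper bounds for $S_n$ and $S_\omega$, followed by the matching hardness results.

\subsection{Definitions and conventions}

We use indices as in \cite{DG}.
An index for a CSC space on $\omega$ computes membership in a sequence of basic open sets, together with a function that finds a basic neighborhood of a point inside the intersection of two given ones.
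The set of indices is $\Pi^0_2$.
A uniformly computable subbase on an infinite computable set yields an index by closing under finite intersections, and we leave this step implicit.

A property $A$ is \textbf{$\Gamma$ hard within} a property $C$ if for each $B\in\Gamma$ there is a uniformly computable sequence of spaces $X_e$, all with property $C$, such that $X_e$ has $A$ exactly when $e\in B$.
It is \textbf{$\Gamma$ complete within} $C$ if, in addition, its index set is in $\Gamma$.
A $\Sigma^0_\omega$ condition is a computable disjunction of arithmetical conditions, and the higher levels are formed as usual.

All linear orderings are countable, and neighborhoods are open.
Two orderings are \textbf{equimorphic} if each embeds in the other.
A \textbf{cut} of $L$ is an initial segment.
We write $-\infty$ and $+\infty$ for the cuts $\emptyset$ and $L$, and $l^-$ and $l^+$ for the cuts $L_{<l}$ and $L_{\leq l}$.
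A cut of none of these forms is a \textbf{gap}.
An ordering is scattered exactly when it has countably many cuts \cite{Ros}.
In particular, an ordering without gaps is scattered.

\begin{definition}
An \textbf{$L$-chain} in $X$ is a family $(U_l,V_l)_{l\in L}$ of pairs of open sets such that $U_l\cap V_l=\emptyset$ for all $l$, and $V_l\cup U_m=X$ for $l<m$.
It \textbf{separates} $A$ from $B$ if $A\subseteq U_l$ and $B\subseteq V_l$ for all $l$.
We write $A\perp_L B$ if some $L$-chain separates $A$ from $B$.
\end{definition}

In a chain we have $\cl U_l\subseteq X\setminus V_l\subseteq U_m$ for $l<m$.
Conversely, sets $U_l$ as in Definition~\ref{def:SL} give a chain with $V_l=X\setminus\cl U_l$.
So $X$ is $S_L$ exactly when $x\perp_L y$ for all $x\neq y$.
Separation passes to subsets of $A$ and $B$, to suborderings of $L$, and to continuous preimages.
Also, $A\perp_L B$ if and only if $B\perp_{L^*}A$.
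Hence $S_L$ is unchanged if $L$ is reversed or replaced by an equimorphic ordering.

A clopen set gives a constant chain of every type.
A space is \textbf{totally separated} if clopen sets separate its points.
For countable spaces this is the same as being completely Hausdorff, since a real function on such a space omits a value in every interval.

\begin{lemma}\label{lem:gaps}
Suppose $A\perp_L B$ in a countable space.
If $L$ is scattered, then $A\perp_{\widehat L}B$.
Otherwise, a clopen set separates $A$ from $B$.
\end{lemma}

\begin{proof}
For a gap $g$, put $U_g=\bigcup_{l<g}U_l$ and $V_g=\bigcup_{l>g}V_l$.
The enlarged family still satisfies the conditions for a chain, because infinitely many elements of $L$ lie between a gap and any other gap or element.
This proves the first statement.
Each point lies outside $U_g\cup V_g$ for at most one $g$.
If $L$ is not scattered, it has uncountably many gaps, so some $U_g$ is the complement of $V_g$.
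\end{proof}

Chains can be viewed as continuous maps.
Let $K(L)$ consist of the elements and the cuts of $L$, ordered in the natural way.
This is a complete linear ordering in which $l^-<l<l^+$ are consecutive.
We give it the topology generated by the sets $(\leftarrow,l)$ and $(l,\rightarrow)$ for $l\in L$ only.
We will use the following facts.
\begin{enumerate}
\item[(K1)] Each $l\in L$ is a closed point, and every neighborhood of $l$ contains $l^-$ and $l^+$. In particular, the cuts are dense.
\item[(K2)] For cuts $s\leq t$, the subspace $[s,t]$ is $K(L\cap(s,t))$. For $L'\subseteq L$, there is a continuous \textbf{collapse} $K(L)\to K(L')$, which sends $u$ to the point that compares with the elements of $L'$ as $u$ does.
\item[(K3)] Finite maxima and minima of continuous maps into $K(L)$ are continuous.
\item[(K4)] The $L$-chains in $X$ correspond to the continuous maps $f\colon X\to K(L)$, by $U_l=\{f<l\}$ and $V_l=\{f>l\}$. Thus $A\perp_LB$ if and only if some such $f$ is $-\infty$ on $A$ and $+\infty$ on $B$.
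\end{enumerate}
The first three are immediate.
For (K4), fix a chain and a point $x$.
The sets $\{l:x\in V_l\}$ and $\{l:x\in U_l\}$ are an initial and a final segment, they are disjoint, and they omit at most one element.
They therefore determine $f(x)$.

\subsection{Local separation}

Let $P$ be an ordering with a first element.
We say that $x$ is \textbf{locally $P$-separated} from $y$ if $x$ has a neighborhood $W$ such that $W\perp_{P_{\leq p}}y$ for every $p\in P$.
The chain may depend on $p$.

\begin{lemma}\label{lem:local}
A countable space $X$ is $S_L$ if and only if, for every ray $P$ of $L$, each point is locally $P$-separated from each other point.
\end{lemma}

\begin{proof}
Suppose $X$ is $S_L$ and $x\neq y$.
For the ray $L_{\geq l}$, take $W=U_l$ from a chain separating $x$ from $y$.
For the ray $(L_{\leq l})^*$, take $W=V_l$ from a chain separating $y$ from $x$.

For the converse, fix $x\neq y$.
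A \emph{requirement} is a statement ``$f<l$ on $W$'' or ``$f>m$ on $W'$'', where $W$ and $W'$ are open.
A finite set of requirements is \emph{consistent} if some continuous $f\colon X\to K(L)$ satisfies it.

\begin{claim}
A finite set of requirements is consistent if and only if $W\perp_{[l,m]}W'$ whenever it contains ``$f<l$ on $W$'' and ``$f>m$ on $W'$'' with $l\leq m$.
\end{claim}

\begin{proof}
The condition is clearly necessary.
If it holds, some continuous $f_{ij}$ satisfies both the $i$th upper bound and the $j$th lower bound.
Indeed, use a map into $[l^-,m^+]=K([l,m])$ if $l\leq m$, and the constant $m^+$ if $m<l$.
Then $\min_i\max_jf_{ij}$ satisfies all the requirements.
\end{proof}

Call ``$f<l$ on $W$'' \emph{safe} if $W\perp_{[l,m]}y$ for all $m\geq l$.
Call ``$f>m$ on $W'$'' \emph{safe} if $x\perp_{[l,m]}W'$ for all $l\leq m$.
By hypothesis, any given upper bound is safe on all small enough neighborhoods of a point $z\neq y$.
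The same is true of lower bounds when $z\neq x$.
A finite consistent set of safe requirements can be enlarged, keeping both properties, in each of the following ways.
\begin{enumerate}
\item Given $l$, we can add ``$f<l$ on $W$'' for some $W\ni x$. For each ``$f>m$ on $W'$'' already present with $m\geq l$, safety gives $W\perp_{[l,m]}W'$ for all small enough $W\ni x$. So the claim applies.
\item Symmetrically, given $m$, we can add ``$f>m$ on $W'$'' for some $W'\ni y$.
\item Given $z\neq x,y$ and $l<m$, we can add ``$f<m$ on $W$'' or ``$f>l$ on $W$'' for some $W\ni z$. A map satisfying the present requirements satisfies one of these on all small enough $W\ni z$.
\end{enumerate}
Starting from the empty set, carry out these countably many tasks in turn.
Let $U_l$ be the union of the $W$ for which ``$f<l$ on $W$'' was added, and define $V_l$ similarly.
Consistency gives $U_l\cap V_l=\emptyset$.
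The tasks give $x\in U_l$, $y\in V_l$, and $V_l\cup U_m=X$ for $l<m$.
\end{proof}

The next construction lets us ignore all but one pair of points.
Let $Z$ be a CSC space with distinguished points $x\neq y$.
Fix $\pi\colon\Q\setminus\{0\}\to Z$ such that every fiber is dense in $\Q$, and let
\[
Z^\sharp=\{(\pi(q),q):q\neq0\}\cup\{(x,0),(y,0)\},
\]
with the subspace topology from $Z\times\Q$.
Taking $\pi$ computable, we can compute an index for $Z^\sharp$ from $x$, $y$ and an index for $Z$.

\begin{lemma}\label{lem:sharp}
\begin{enumerate}
\item If $x\perp_Ly$ and $y\perp_Lx$ in $Z$, then $Z^\sharp$ is $S_L$. If a clopen set separates $x$ from $y$, then $Z^\sharp$ is totally separated.
\item If $Z^\sharp$ is $S_L$, then $x$ is locally $P$-separated from $y$ in $Z$ for every ray $P$ of $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Any two points of $Z^\sharp$, other than the pair $(x,0),(y,0)$, have different second coordinates and so are separated by a clopen set.
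The projection to $Z$ handles the remaining pair.
This proves (1).

For (2), write $[N,I]=(N\times I)\cap Z^\sharp$.
By Lemma~\ref{lem:local}, there are neighborhoods $W$ of $x$ and $I$ of $0$ with $[W,I]\perp_{P_{\leq p}}(y,0)$ for all $p$.
Fix $p$ and a witnessing chain $(U_l,V_l)_{l\leq p}$.
Choose neighborhoods $W'$ of $y$ and $J_0\subseteq I$ of $0$ with $[W',J_0]\subseteq V_p$.

We choose nonempty open sets $J_0\supseteq J_1\supseteq\cdots$, devoting one step to each triple $(z,l,m)$ with $z\in Z$ and $l<m\leq p$.
At that step, pick $q\in J_s$ with $\pi(q)=z$.
Since $(z,q)\in V_l\cup U_m$, there are neighborhoods $N$ of $z$ and $J_{s+1}\subseteq J_s$ of $q$ such that $[N,J_{s+1}]$ lies inside $V_l$ or inside $U_m$.

Let $U'_l$ be the union of the open $N\subseteq Z$ such that $[N,J_s]\subseteq U_l$ for some $s$, and define $V'_l$ likewise.
By construction $V'_l\cup U'_m=Z$ for $l<m$.
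Every fiber of $\pi$ meets every $J_s$, so $U'_l\cap V'_l=\emptyset$.
Finally, $W\subseteq U'_l$ and $W'\subseteq V'_l$ for all $l$.
Hence $W\perp_{P_{\leq p}}y$ in $Z$.
\end{proof}

\subsection{Index sets for $S_n$ and $S_\omega$}\label{sec:finite}

We begin by describing finite chains in terms of points and basic open sets.
For open $W,W'$ in a CSC space, let $D_0(W,W')$ always hold, and let $D_1(W,W')$ say that $W\cap W'=\emptyset$.
For $n\geq1$, let $D_{n+1}(W,W')$ be the conjunction of $D_n(W,W')$ with
\[
\forall z\ \exists\text{ basic }N\ni z\ \ \bigvee_{i+j=n}\big(D_i(W,N)\wedge D_j(N,W')\big).
\]
By induction, each $D_n$ is symmetric and is preserved when its arguments shrink.
On basic open sets, $D_n$ is $\Pi^0_{2n-1}$, uniformly in $n\geq1$.

\begin{lemma}\label{lem:D}
For $n\geq 1$ and open $W,W'$, we have $W\perp_nW'$ if and only if $D_n(W,W')$.
\end{lemma}

\begin{proof}
We prove the forward direction by induction, the case $n=1$ being clear.
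Suppose $(U_p,V_p)_{1\leq p\leq n+1}$ separates $W$ from $W'$, and fix $z$.
Let $i$ be the largest $p\leq n$ with $z\in V_p$, or $0$ if there is none.
If $i<n$, then $z\notin V_{i+1}$, so $z\in U_{i+2}$.
Take a basic $N\ni z$ that lies in $V_i$ if $i>0$, and in $U_{i+2}$ if $i<n$.
The first $i$ pairs separate $W$ from $N$, and the last $n-i$ pairs separate $N$ from $W'$.
The inductive hypothesis now gives $D_{n+1}(W,W')$.

Conversely, assume $D_n(W,W')$.
Consider pairs $(N,p)$ with $N$ open and $0\leq p\leq n+1$.
Call a family of pairs \emph{coherent} if $D_{p'-p-1}(N,N')$ holds for any members $(N,p),(N',p')$ with $p'\geq p+2$.
The family $\{(W,0),(W',n+1)\}$ is coherent.

Let a finite coherent family of pairs $(N_k,p_k)$ and a point $z$ be given.
Let $d_k$ be the largest $d\leq n$ such that $D_d(N,N_k)$ holds for some basic $N\ni z$, and put
\[
I_k=[\,p_k-d_k-1,\ p_k+d_k+1\,].
\]
These intervals of integers meet pairwise.
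This is clear when $|p_{k'}-p_k|\leq2$.
If $p_{k'}-p_k=r+2$ with $r\geq1$, then $D_{r+1}(N_k,N_{k'})$, applied at $z$, gives $d_k+d_{k'}\geq r$, as needed.
Each $I_k$ also meets $[0,n+1]$, so some $p\in[0,n+1]$ lies in every $I_k$.
If $N\ni z$ is a small enough basic set, adding $(N,p)$ keeps the family coherent.

Doing this for each point in turn gives a coherent family that covers the space.
For $1\leq i\leq n$, let $U_i$ be the union of the sets with label $p<i$, and let $V_i$ be the union of those with label $p>i$.
Coherence gives $U_i\cap V_i=\emptyset$, and covering gives $V_i\cup U_j=X$ for $i<j$.
This chain separates $W$ from $W'$.
\end{proof}

\begin{proposition}\label{prop:upper}
The $S_n$ spaces are $\Pi^0_{2n+1}$.
The axioms $S_\omega$, $S_{\omega^*}$ and $S_\zeta$ coincide on CSC spaces and are $\Pi^0_{\omega+2}$.
\end{proposition}

\begin{proof}
Let $W,W'$ range over basic open sets.
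By Lemma~\ref{lem:D}, $S_n$ is expressed by
\[
\forall x\neq y\ \exists W\ni x\ \exists W'\ni y\ \ D_n(W,W').
\]
Each of $\omega,\omega^*,\zeta$ has $\omega$ as a ray, and all of its other rays are finite.
By Lemmas~\ref{lem:local} and~\ref{lem:D}, all three axioms are expressed by
\[
\forall x\neq y\ \exists W\ni x\ \forall n\ \exists W'\ni y\ \ D_n(W,W').
\]
The part beginning with $\forall n$ is $\Pi^0_\omega$.
\end{proof}

We turn to hardness.
Our basic module codes two more quantifiers with each additional link of a chain.

\begin{lemma}\label{lem:module}
From $n\geq0$ and a $\Sigma^0_{2n+1}$ sentence $\phi$, we can uniformly compute a CSC space $Y$ and computable open sets $W,W'\subseteq Y$ such that:
\begin{enumerate}
\item $W\perp_nW'$, if $n\geq1$;
\item if $\phi$ is true, then $W\not\perp_{n+1}W'$;
\item if $\phi$ is false, then a clopen set separates $W$ from $W'$.
\end{enumerate}
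\end{lemma}

\begin{proof}
For $n=0$ and $\phi=\exists s\,R(s)$, take $Y=W=\omega$ with the discrete topology, and $W'=\{s:R(s)\}$.

To pass from $n$ to $n+1$, write $\phi$ as $\exists i\,\forall j\,\phi_{ij}$ with $\phi_{ij}$ in $\Sigma^0_{2n+1}$.
By taking finite conjunctions, we may assume that $\phi_{i,j+1}$ implies $\phi_{ij}$.
Let $(Y_{ij},W_{ij},W'_{ij})$ be the module for $\phi_{ij}$.
The space $Y$ is the disjoint union of the $Y_{ij}$, together with isolated points $w_i$ and points $z_i$ whose basic neighborhoods are
\[
\{z_i,w_i\}\cup\bigcup_{j\geq k}W_{ij}\qquad(k\in\omega).
\]
Put $W=\{w_i:i\in\omega\}$ and $W'=\bigcup_{i,j}W'_{ij}$.
Note that $\cl W=\{z_i,w_i:i\in\omega\}$.

For (1), let $U^{ij}_1,\dots,U^{ij}_n$ come from a chain separating $W_{ij}$ from $W'_{ij}$.
Put $U_0=W$, and $U_p=\cl W\cup\bigcup_{i,j}U^{ij}_p$ for $1\leq p\leq n$.
These $n+1$ sets are open, each contains the closure of the one before, and their closures miss $W'$.

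For (2), fix $i$ such that every $\phi_{ij}$ is true.
Suppose that a chain indexed by $0,\dots,n+1$ separates $W$ from $W'$.
Then $z_i\in\cl U_0\subseteq U_1$, so $W_{ij}\subseteq U_1$ for some $j$.
The last $n+1$ pairs separate $W_{ij}$ from $W'_{ij}$, a contradiction.

For (3), choose $k_i$ such that $\phi_{ij}$ is false for all $j\geq k_i$.
For these $j$, let $C_{ij}$ be clopen in $Y_{ij}$, containing $W_{ij}$ and missing $W'_{ij}$.
Then $\cl W\cup\bigcup_i\bigcup_{j\geq k_i}C_{ij}$ is clopen, contains $W$, and misses $W'$.
\end{proof}

\begin{theorem}\label{thm:low}
\begin{enumerate}
\item For $n\geq0$, the $S_{n+1}$ spaces are $\Pi^0_{2n+3}$ hard within the $S_n$ spaces, where $S_0$ imposes no condition.
\item The $S_\omega$ spaces are $\Pi^0_{\omega+2}$ hard within the spaces that are $S_n$ for all $n$.
\end{enumerate}
In both reductions, the positive instances are totally separated.
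\end{theorem}

\begin{proof}
One construction serves for both parts.
Suppose we are given a computable array of sentences $\phi_{jr}$ of levels $\Sigma^0_{2n(j,r)+1}$.
Suppose also that the sentences $\psi_j=\bigvee_r\phi_{jr}$ satisfy $\psi_{j+1}\Rightarrow\psi_j$.
For each $t\in\omega$, take a copy $(Y_{jrt},W_{jrt},W'_{jrt})$ of the module for $\phi_{jr}$.
Let $Z$ be the disjoint union of the $Y_{jrt}$, together with points $x$ and $y$ whose $k$th basic neighborhoods are
\[
\{x\}\cup\bigcup\{W_{jrt}:j\geq k\}\qquad\text{and}\qquad\{y\}\cup\bigcup\{W'_{jrt}:t\geq k\}.
\]

\begin{claim}
\begin{enumerate}
\item[(a)] If $m\geq1$ and $n(j,r)\geq m$ for all $j\geq k$ and all $r$, then $x\perp_my$.
\item[(b)] If some $\psi_k$ is false, then a clopen set separates $x$ from $y$.
\item[(c)] If every $\psi_j$ is true, then for each neighborhood $W$ of $x$ there are $j,r$ with $W\not\perp_{n(j,r)+1}y$.
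\end{enumerate}
\end{claim}

\begin{proof}
For (a), use an $m$-chain separating $W_{jrt}$ from $W'_{jrt}$ in each $Y_{jrt}$ with $j\geq k$.
Put $x$ into every $U_p$.
Put $y$, and all the $Y_{jrt}$ with $j<k$, into every $V_p$.
The resulting sets are open and form a chain.
For (b), do the same with clopen sets, which exist because $\phi_{jr}$ is false for $j\geq k$.

For (c), choose $j$ such that $W_{jrt}\subseteq W$ for all $r,t$.
Then choose $r$ such that $\phi_{jr}$ is true.
A finite chain that separates $W$ from $y$ also separates $W_{jrt}$ from $W'_{jrt}$ for large $t$.
So it cannot have length $n(j,r)+1$.
\end{proof}

Now let $B$ be $\Pi^0_{2n+3}$ in part (1), or $\Pi^0_{\omega+2}$ in part (2).
Write $e\notin B$ as $\exists i\,\forall j\,\psi^{e,i}_j$, where $\psi^{e,i}_{j+1}$ implies $\psi^{e,i}_j$.
In part (1), these sentences are $\Sigma^0_{2n+1}$, and we take $\phi_{jr}=\psi^{e,i}_j$ and $n(j,r)=n$.
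In part (2), they are $\Sigma^0_\omega$, and we pad their disjuncts with dummy quantifiers so that $n(j,r)\geq j$.
Let $Z_{e,i}$ be the resulting space, and let $X_e$ be the disjoint union of the spaces $Z_{e,i}^\sharp$ for $i\in\omega$.

We apply Lemma~\ref{lem:sharp}.
By (a), $X_e$ is always $S_n$ in part (1), and is always $S_m$ for all $m$ in part (2).
If $e\in B$, then $X_e$ is totally separated by (b).
If $e\notin B$, then by (c) some summand fails $S_{n+1}$ in part (1), and fails $S_\omega$ in part (2).
\end{proof}

\section{Linear Orderings as Connected Spaces}\label{sec:three}

The ends of $K(M)$ are separated by an $M$-chain in one direction, but $S_M$ asks for chains in both directions.
This leads us to the product $K(M)\times K(M^*)$.
We first show that the opposite corners of a product are no better separated than the ends of its factors.
We then deduce Theorem~\ref{thm:implications} and prove $\Sigma^1_1$ hardness.

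\subsection{Chains in a product}

In this subsection, orderings may be empty.
We start with an intermediate value theorem.

\begin{lemma}\label{lem:IVT}
Let $M$ have no gaps, let $f\colon K(M)\to K(L)$ be continuous, and let $s\leq t$ be cuts of $M$.
There is an embedding $e$ of $L\cap(f(s),f(t))$ into $M\cap(s,t)$ with $f(e(l))=l$ for all $l$.
In particular, $K(M)$ is connected.
\end{lemma}

\begin{proof}
By (K2), we may assume that $s=-\infty$ and $t=+\infty$.
Let $f(s)<l<f(t)$, let $F$ be the closed set $\{f\geq l\}$, and put $u=\inf F$.
If $u$ were not in $F$, it would have no immediate successor, and each of its neighborhoods would meet $F$.
So $u\in F$, and $u\neq-\infty$.
Also $u$ is not of the form $m^+$, since then $m\in F$ by (K1).
It follows that every neighborhood of $u$ contains points below $u$, at which $f<l$.
Therefore $f(u)=l$, and $u\neq+\infty$.

As $M$ has no gaps, $u$ is $m$ or $m^-$ for some $m\in M$.
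In both cases $f(m)=l$ by (K1), and we set $e(l)=m$.
The map $e$ is weakly increasing and injective, so it is an embedding.

A disconnection of $K(M)$ would give a continuous map to $K(1)$ that omits the middle point and takes the values $-\infty$ and $+\infty$ at some cuts $s<t$.
We have just excluded this.
\end{proof}

Call a nonempty ordering \textbf{right indecomposable} if it has no last element and embeds in each of its nonempty final segments.
\textbf{Left indecomposable} is defined dually.
A \textbf{piece} is an ordering that is a singleton, right indecomposable, or left indecomposable.

\begin{theorem}[Laver \cite{Lav}; see also {\cite[Chapter 10]{Ros}}]\label{thm:Laver}
Every countable scattered linear ordering is equimorphic to a finite sum of pieces.
\end{theorem}

\begin{proposition}\label{prop:product}
Let $M$ and $N$ have no gaps.
Suppose that $f\colon K(M)\times K(N)\to K(L)$ is continuous, with $f(-\infty,-\infty)=-\infty$ and $f(+\infty,+\infty)=+\infty$.
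Then $L$ embeds in $M$ or in $N$.
\end{proposition}

\begin{proof}
Put $v=f(+\infty,-\infty)$.
Applying Lemma~\ref{lem:IVT} along two sides of the rectangle, we see that $L_{<v}$ embeds in $M$ and $L_{>v}$ embeds in $N$.
So $L$ is scattered.
By Theorem~\ref{thm:Laver}, after composing $f$ with a collapse we may assume that $L=L_1+\dots+L_k$ is a sum of pieces.
We argue by induction on $k$, for all $M$, $N$ and $f$ at once.

If $N$ is empty then $v=+\infty$, and if $M$ is empty then $v=-\infty$.
So we may assume that both are nonempty, which also settles the case where $L$ has at most one element.
If $L$ is right indecomposable, then either $v=+\infty$ and $L$ embeds in $M$, or $L_{>v}$ is nonempty and $L$ embeds in $N$.
The left indecomposable case is dual.

Now let $k\geq2$, and suppose that $L$ embeds in neither $M$ nor $N$.
Let $c,s,t$ be cuts of $L,M,N$.
By (K2), the inductive hypothesis gives the following.
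\begin{enumerate}
\item[$(\dagger)$] If $L_{<c}$ is a sum of fewer than $k$ pieces and $f(s,t)\geq c$, then $L_{<c}$ embeds in $M_{<s}$ or $N_{<t}$.
If $L_{>c}$ is a sum of fewer than $k$ pieces and $f(s,t)\leq c$, then $L_{>c}$ embeds in $M_{>s}$ or $N_{>t}$.
\end{enumerate}

\begin{claim}\label{cl:ends}
Neither $L_1$ nor $L_k$ is a singleton.
\end{claim}

\begin{proof}
Suppose $L_k=\{l\}$; the other case is dual.
The open set $\{f>l\}$ contains $(+\infty,+\infty)$, so it contains $(m^+,n^+)$ for some $m\in M$ and $n\in N$.
By (K1), $f(m,n)\geq l$.
For each $l'<l$ in $L$, the open set $\{f>l'\}$ contains $(m,n)$, and hence contains $(m^-,n^-)$.
Thus $f(m^-,n^-)\geq l^-$.
By $(\dagger)$, $L_{<l}$ embeds in $M_{<m}$ or $N_{<n}$.
Then $L$ embeds in $M$ or $N$, a contradiction.
\end{proof}

Fix $i<k$, and let $c$ be the cut between $L_i$ and $L_{i+1}$.
Define sets of cuts of $M$ by
\begin{align*}
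A&=\{s:L_{<c}\text{ does not embed in }M_{<s}\},\\
A'&=\{s:L_{>c}\text{ does not embed in }M_{>s}\}.
\end{align*}
Define $B$ and $B'$ from $N$ in the same way.
Among the cuts, $A$ is an initial segment containing $-\infty$, and $A'$ is a final segment containing $+\infty$.
Every cut lies in $A\cup A'$, since $L$ does not embed in $M$.
The same statements hold for $B$ and $B'$.
By $(\dagger)$,
\begin{equation}\label{eq:sides}
f<c\text{ on }A\times B,\qquad f>c\text{ on }A'\times B'.
\end{equation}

\begin{claim}\label{cl:middle}
The piece $L_{i+1}$ is not right indecomposable, $L_i$ is not left indecomposable, and they are not both singletons.
\end{claim}

\begin{proof}
Since $K(M)$ is connected and its cuts are dense, $\cl A$ meets $\cl A'$.
Likewise $\cl B$ meets $\cl B'$.
So the closures of $A\times B$ and $A'\times B'$ meet.
Hence there are no $l<l'$ in $L$ with $f\leq l$ on $A\times B$ and $f\geq l'$ on $A'\times B'$, as these are closed conditions.

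If $L_i=\{l\}$ and $L_{i+1}=\{l'\}$, this contradicts \eqref{eq:sides}.
If $L_{i+1}$ is right indecomposable, choose $l<l'$ in $L_{i+1}$.
Then $f\leq l$ on $A\times B$.
The ordering $L_{>l'}$ is a sum of $k-i$ pieces, and $L_{>c}$ embeds in it.
So $(\dagger)$, applied at the cut $(l')^+$, gives $f\geq l'$ on $A'\times B'$.
This is again a contradiction.
The remaining case is dual.
\end{proof}

Claim~\ref{cl:middle} holds for every $i<k$.
Together with Claim~\ref{cl:ends}, it shows that $L_1$ is right indecomposable, $L_k$ is left indecomposable, and either $k=2$, or $k=3$ and $L_2$ is a singleton.

Suppose $k=3$.
By induction, $L_1+L_3$ embeds in one of the factors, say $M$.
The image of $L_1$ has no last element and $M$ has no gaps, so that image has a least upper bound $m\in M$.
As $L_3$ has no first element, $m$ lies strictly below the image of $L_3$.
So $L$ embeds in $M$, a contradiction.

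Finally, suppose $k=2$.
Now $c$ is a gap, so $G=\{f<c\}$ and $H=\{f>c\}$ are disjoint open sets.
Let $a$ be the supremum of $A$ among the cuts.
If $a\notin A$, then $a\in A'\cap\cl A$.
If $a\in A$, then $a$ is not of the form $m^-$, because $L_1$ has no last element and so $m^-\in A$ implies $m^+\in A$.
In this case $a$ is $+\infty$ or a limit of larger cuts, so $a\in A\cap\cl A'$.
The same alternative holds for $b=\sup B$.

If $a\in A\cap\cl A'$ and $b\in B\cap\cl B'$, then \eqref{eq:sides} puts $(a,b)$ in $G\cap\cl H$, which is empty.
Similarly, we cannot have both $a\in A'\cap\cl A$ and $b\in B'\cap\cl B$.
Exchanging $M$ and $N$ if necessary, we therefore have $a\in A\cap\cl A'$ and $b\in B'\cap\cl B$.
Since $(a,-\infty)\in G$, there is an $s\in A'$ with $(s,-\infty)\in G$.
Since $(+\infty,b)\in H$, there is a $t\in B$ with $(+\infty,t)\in H$.

If $f(s,t)\geq c$, then Lemma~\ref{lem:IVT} along $\{s\}\times[-\infty,t]$ embeds a nonempty final segment of $L_1$ in $N_{<t}$.
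Then $L_1$ embeds in $N_{<t}$, contrary to $t\in B$.
If $f(s,t)<c$, the same lemma along $[s,+\infty]\times\{t\}$ embeds a nonempty initial segment of $L_2$ in $M_{>s}$.
Then $L_2$ embeds in $M_{>s}$, contrary to $s\in A'$.
\end{proof}

\subsection{Implications between the axioms}

For nonempty scattered $M$, let $Z_M$ be the CSC space $K(M)\times K(M^*)$, with distinguished points $x=(-\infty,-\infty)$ and $y=(+\infty,+\infty)$.

\begin{lemma}\label{lem:ZM}
In $Z_M$ we have $x\perp_My$ and $y\perp_Mx$.
If $x$ is locally $P$-separated from $y$, then $P$ fits $M$ or $M^*$.
\end{lemma}

\begin{proof}
The two projections give $x\perp_My$ and $x\perp_{M^*}y$, which proves the first statement.

Local separation pulls back along the collapse $Z_{\widehat M}\to Z_M$.
So for the second statement we may assume that $M$ has no gaps.
Let $W$ be the witnessing neighborhood of $x$.
It contains $(a^-,b^-)$ for some $a\in M$ and $b\in M^*$.
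For each $p\in P$, there is a continuous map to $K(P_{\leq p})$ that is $-\infty$ on $W$ and $+\infty$ at $y$.
Restrict it to
\[
[a^-,+\infty]\times[b^-,+\infty]=K(M_{\geq a})\times K\big((M^*)_{\geq b}\big).
\]
By Proposition~\ref{prop:product}, $P_{\leq p}$ embeds in $M_{\geq a}$ or in $(M^*)_{\geq b}$.
One of these alternatives holds for cofinally many $p$, and hence for all $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:implications}]
If $M$ is not scattered, every countable $S_M$ space is totally separated by Lemma~\ref{lem:gaps}.
So assume that $M$ is scattered.

Suppose that each ray $P$ of $L$ fits $M$ or $M^*$, and let $x\neq y$ be points of a countable $S_M$ space.
By Lemma~\ref{lem:gaps}, there are chains of types $\widehat M$ and $(\widehat M)^*$ separating $x$ from $y$.
If $a$ witnesses that $P$ fits, the set $U_a$ of the corresponding chain shows that $x$ is locally $P$-separated from $y$.
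By Lemma~\ref{lem:local}, the space is $S_L$.

If some ray of $L$ fits neither $M$ nor $M^*$, then $Z_M^\sharp$ is $S_M$ and not $S_L$, by Lemmas~\ref{lem:sharp} and~\ref{lem:ZM}.
\end{proof}

\subsection{Index sets beyond length $\omega$}

We now code well-foundedness.
Following Veli\v{c}ko \cite{Vel}, call a set \textbf{$\theta$-open} if each of its points has a neighborhood whose closure lies in the set.

\begin{lemma}\label{lem:tree}
From a computable tree $T\subseteq\omega^{<\omega}$, we can uniformly compute a CSC space $G_T$ with points $a\neq b$ such that:
\begin{enumerate}
\item if $T$ has a path, then a clopen set separates $a$ from $b$;
\item if $T$ is well-founded, then every $\theta$-open set containing one of $a,b$ contains the other.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $\sigma\in\omega^{<\omega}$ \emph{dead} if no $\tau\in T$ of the same length is pointwise at most $\sigma$.
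This is decidable.
The points of $G_T$ are $z^\epsilon_\sigma$ and $w^\epsilon_\sigma$, for $\epsilon\in\{0,1\}$ and $\sigma\in\omega^{<\omega}$.
Each $w^\epsilon_\sigma$ is isolated.
The $k$th basic neighborhood of $z^\epsilon_\sigma$ is
\[
\{z^\epsilon_\sigma,w^\epsilon_\sigma\}\cup\{w^\epsilon_{\sigma j}:j\geq k\},
\]
with the point $w^{1-\epsilon}_\emptyset$ added if $\sigma$ is dead.
Note that $z^\epsilon_\sigma\in\cl\{w^\epsilon_\sigma\}$.
Put $a=z^0_\emptyset$ and $b=z^1_\emptyset$.

Suppose $p$ is a path through $T$.
Call $\sigma$ \emph{high} if $\sigma(i)\geq p(i)$ for all $i<|\sigma|$, and let
\[
C=\{z^0_\sigma,w^0_\sigma:\sigma\text{ is high}\}\cup\{z^1_\sigma,w^1_\sigma:\sigma\text{ is not high}\}.
\]
A high string is not dead, and almost all of its children are high.
A string that is not high has no high children, and $w^0_\emptyset\in C$.
So $C$ is open.
Its complement is its image under the homeomorphism that exchanges the superscripts, and is therefore open as well.
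We have $a\in C$ and $b\notin C$.

Suppose $T$ is well-founded, and let $O$ be $\theta$-open with $z^\epsilon_\emptyset\in O$.
If $z^\epsilon_\sigma\in O$, then $O$ contains the closure of a basic neighborhood of $z^\epsilon_\sigma$.
Hence $z^\epsilon_{\sigma j}\in O$ for all large $j$.
So there is a $g\in\omega^\omega$ with $z^\epsilon_\sigma\in O$ for every initial segment $\sigma$ of $g$.
The part of $T$ bounded pointwise by $g$ is finite by K\"onig's lemma, so one such $\sigma$ is dead.
Then $O$ contains $\cl\{w^{1-\epsilon}_\emptyset\}$, and hence contains $z^{1-\epsilon}_\emptyset$.
\end{proof}

The next lemma shows that an infinite chain gains nothing from a factor $G_T$ with $T$ well-founded.

\begin{lemma}\label{lem:absorb}
Let $T$ be well-founded, let $P$ be infinite, and let $A,B$ be subsets of a space $Z$.
If $A\times\{a\}\perp_PB\times\{b\}$ in $Z\times G_T$, then $A\perp_PB$ in $Z$.
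\end{lemma}

\begin{proof}
The hypotheses on $a$ and $b$ are symmetric, so by reversing $P$ we may assume that it contains a copy of $\omega$.
Write $P=P_0+P_1$, where $P_0$ is nonempty and has no last element.
Let $(U_l,V_l)_{l\in P}$ be the given chain, and put $U^g_l=\{z:(z,g)\in U_l\}$ for $g\in G_T$.
For each $z\in Z$, the set $\{g:(z,g)\in\bigcup_{l\in P_0}U_l\}$ is $\theta$-open.
By Lemma~\ref{lem:tree},
\[
\bigcup_{l\in P_0}U^a_l=\bigcup_{l\in P_0}U^b_l.
\]
Call this set $O$.
Define $U'_l=U^a_l$ for $l\in P_0$, and $U'_l=U^b_l$ for $l\in P_1$.
Within each part, $\cl U'_l\subseteq U'_m$ for $l<m$.
For $l\in P_0$ and $m\in P_1$, we have $\cl U'_l\subseteq O\subseteq U'_m$.
Every $U'_l$ contains $A$.
Finally, $B$ misses every $\cl U^b_l$ and therefore misses $O$, so it misses every $\cl U'_l$.
\end{proof}

We also need $Z_M$ to be computable, although a computable ordering may have noncomputable cuts.
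For this we use signed trees.
A \textbf{signed tree} is a well-founded tree $T\subseteq\omega^{<\omega}$ whose nodes are labeled $+$ or $-$.
Let $T_n$ be the possibly empty signed tree above $\langle n\rangle$.
Put $\lin(\emptyset)=1$.
For nonempty $T$, let $\lin(T)$ be a sum in which each $\lin(T_n)$ occurs infinitely often, following a fixed computable pattern.
The sum has type $\omega$ if the root is labeled $+$, and type $\omega^*$ otherwise.
The following is the form in which Montalb\'an constructs computable representatives of equimorphism types.

\begin{theorem}[Montalb\'an \cite{Mon}]\label{thm:Mon}
Every computable scattered ordering has Hausdorff rank below $\ck$.
Every scattered ordering of Hausdorff rank below $\ck$ is equimorphic to a finite sum of orderings $\lin(T)$, where the $T$ are computable signed trees.
\end{theorem}

\begin{lemma}\label{lem:computable}
If $M$ is a finite sum of orderings $\lin(T)$ with $T$ computable, then there is a computable CSC space with two distinguished points that satisfies Lemma~\ref{lem:ZM} in place of $Z_M$.
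\end{lemma}

\begin{proof}
Unwinding the recursion presents $M$ as the set of leaves of a computable well-founded tree, ordered lexicographically.
The set of leaves is decidable, and the children of each other node are ordered finitely, like $\omega$, or like $\omega^*$.
Each node determines a convex block of $M$.
By induction on rank, every cut of $M$ is one of the two ends of some block.
We can decide whether a given leaf precedes a given end of a given block.

We thus obtain a computable presentation of $K(M)$, and likewise of $K(M^*)$, except that a cut may have several topologically indistinguishable names.
The map identifying these names is continuous and has a continuous section through any chosen names for $\pm\infty$.
So the repetitions do not affect separation or local separation of $x$ and $y$.
\end{proof}

An ordering in which every closed interval $[l,m]$ is finite is either finite or one of $\omega,\omega^*,\zeta$.
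So the next theorem covers all the remaining $L$.

\begin{theorem}\label{thm:high}
Let $L$ have an infinite closed interval.
Let $M$ be scattered of Hausdorff rank below $\ck$, and suppose that some $S_M$ CSC space is not $S_L$.
Then the $S_L$ spaces are $\Sigma^1_1$ hard within the $S_M$ spaces, and the positive instances of the reduction are totally separated.
The hypothesis on $M$ always holds when $M$ is finite.
\end{theorem}

\begin{proof}
If $[l,m]$ is infinite, the ray $L_{\geq l}$ fits neither $\omega$ nor $\omega^*$.
By Theorem~\ref{thm:implications}, some $S_\omega$ CSC space is not $S_L$.
This proves the last sentence, and it allows us to replace a finite $M$ by $\omega$.
So assume that $M$ is infinite.
By Theorem~\ref{thm:Mon}, we may also assume that $M$ is as in Lemma~\ref{lem:computable}.
Let $(Z,x,y)$ be the computable space given by that lemma.

By Theorem~\ref{thm:implications}, some ray $P$ of $L$ fits neither $M$ nor $M^*$.
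One of $M,M^*$ contains a copy of $\omega$, so $P_{\leq p}$ must be infinite for some $p$, and hence for all larger $p$.

Given a $\Sigma^1_1$ set $B$, take uniformly computable trees $T_e$ such that $e\in B$ exactly when $T_e$ has a path.
Let
\[
X_e=(Z\times G_{T_e})^\sharp,
\]
where the distinguished points of the product are $(x,a)$ and $(y,b)$.
By Lemma~\ref{lem:sharp} and the projection to $Z$, every $X_e$ is $S_M$.
If $e\in B$, the projection to $G_{T_e}$ shows in the same way that $X_e$ is totally separated.

Suppose that $e\notin B$ and that $X_e$ is $S_L$.
By Lemma~\ref{lem:sharp}, $(x,a)$ is locally $P$-separated from $(y,b)$.
So $x$ has a neighborhood $W$ with $W\times\{a\}\perp_{P_{\leq p}}(y,b)$ for every $p$.
Lemma~\ref{lem:absorb} gives $W\perp_{P_{\leq p}}y$ for all large $p$, and therefore for all $p$.
By Lemma~\ref{lem:ZM}, $P$ fits $M$ or $M^*$, a contradiction.
\end{proof}

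It remains to deal with orderings of noncomputable rank.

\begin{lemma}\label{lem:bounded}
If $L$ is scattered of Hausdorff rank at least $\ck$, then every computable $S_L$ space is totally separated.
\end{lemma}

\begin{proof}
Let $x,y$ be points of a computable CSC space that no clopen set separates.
The orderings $R$ on subsets of $\omega$ with $x\perp_Ry$ form a $\Sigma^1_1$ class.
By Lemma~\ref{lem:gaps}, they are all scattered.
For each such $R$, consider the tree of increasing maps $\{i/2^k:0\leq i\leq 2^k\}\to R$, for $k\in\omega$, ordered by extension.
It is computable from $R$ and well-founded.
By $\Sigma^1_1$ boundedness \cite[Section 4A]{Mos}, the ranks of the nodes of all these trees lie below a single $\gamma<\ck$.

Let $\sim_\alpha$ be the $\alpha$th iterate of the finite condensation of $R$.
If $u\not\sim_\alpha v$ and $\beta<\alpha$, then infinitely many $\sim_\beta$ classes lie between $u$ and $v$.
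So some point between them is $\sim_\beta$ equivalent to neither.
By induction, a node whose consecutive values are $\sim_\alpha$ inequivalent has rank at least $\alpha$.
Hence each $R$ in the class is a single $\sim_\gamma$ class, and has Hausdorff rank below $\ck$.
Thus $x\not\perp_Ly$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:CH}]
Proposition~\ref{prop:upper} gives the upper bounds in (1) and (2).
If $L$ is computable, the definition of $S_L$ is $\Sigma^1_1$.
If $L$ is scattered of rank below $\ck$, it is equimorphic to a computable ordering by Theorem~\ref{thm:Mon}.
For any other $L$, the index set of $S_L$ equals that of $S_\eta$, by Lemmas~\ref{lem:gaps} and~\ref{lem:bounded}.
This gives the upper bound in (3).
Hardness within the CSC spaces follows from Theorem~\ref{thm:low}, and from Theorem~\ref{thm:high} with $M=1$.

Now suppose that some computable $S_M$ space is not $S_L$.
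If $L$ has $n+1$ elements, then $M$ has at most $n$, and Theorem~\ref{thm:low}(1) applies.
If $L$ is $\omega$, $\omega^*$ or $\zeta$, then $M$ is finite, since an infinite $M$ contains $\omega$ or $\omega^*$.
So Theorem~\ref{thm:low}(2) applies.
In the remaining case, our space is not totally separated.
By Lemmas~\ref{lem:gaps} and~\ref{lem:bounded}, $M$ is scattered of rank below $\ck$, and Theorem~\ref{thm:high} applies.

For the corollary, no ray of $\eta$ fits a scattered ordering.
So Theorems~\ref{thm:implications} and~\ref{thm:Mon} show that Theorem~\ref{thm:high} applies to $L=\eta$ and any computable scattered $M$.
\end{proof}

We close by placing $T_3$ above the hierarchy.
Each space in the $\Pi^0_5$ hardness proof for $T_3$ in \cite{DG} is a disjoint union of parts.
Each part consists of one point together with clopen blocks, and each block is a finite discrete space or a convergent sequence.
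These spaces are totally separated, so that proof shows that $T_3$ is $\Pi^0_5$ complete within every $S_L$.
Thus the complexity rises from $\Pi^0_3$ at the Hausdorff axiom to $\Sigma^1_1$ at $S_{\omega+1}$, stays there through the completely Hausdorff axiom, and returns to $\Pi^0_5$ at regularity.

\begin{thebibliography}{dBKS}

\bibitem[dBKS]{dBKS} M.~de Brecht, T.~Kihara and V.~Selivanov, \emph{Ideal presentations and numberings of some classes of effective quasi-Polish spaces}, arXiv:2301.08469, 2023.

\bibitem[DG]{DG} A.~DeLapo and D.~Gonzalez, \emph{Computability of separation axioms in countable second countable spaces}, arXiv:2507.18564, 2025.

\bibitem[Dor]{Dor} F.~G. Dorais, \emph{Reverse mathematics of compact countable second-countable spaces}, arXiv:1110.6555, 2011.

\bibitem[Gen]{Gen} G.~G. Genovesi, \emph{Reverse mathematics of regular countable second countable spaces}, arXiv:2410.22227, 2024.

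\bibitem[HS]{HS} P.~D. Humke and A.~Solomon, \emph{Transfinite separation in topological spaces}, Kyungpook Math. J. \textbf{17} (1977), no.~1.

\bibitem[KKM]{KKM} E.~Khalimsky, R.~Kopperman and P.~R. Meyer, \emph{Computer graphics and connected topologies on finite ordered sets}, Topology Appl. \textbf{36} (1990), 1--17.

\bibitem[KNP]{KNP} T.~Kihara, K.~M. Ng and A.~Pauly, \emph{Enumeration degrees and non-metrizable topology}, arXiv:1904.04107, 2019.

\bibitem[Lav]{Lav} R.~Laver, \emph{On Fra\"{\i}ss\'e's order type conjecture}, Ann. of Math. (2) \textbf{93} (1971), 89--111.

\bibitem[Mon]{Mon} A.~Montalb\'an, \emph{Up to equimorphism, hyperarithmetic is recursive}, J. Symbolic Logic \textbf{70} (2005), 360--378.

\bibitem[Mos]{Mos} Y.~N. Moschovakis, \emph{Descriptive Set Theory}, second edition, American Mathematical Society, 2009.

\bibitem[PV]{PV} J.~R. Porter and C.~Votaw, \emph{$S(\alpha)$ spaces and regular Hausdorff extensions}, Pacific J. Math. \textbf{45} (1973), 327--345.

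\bibitem[Ros]{Ros} J.~G. Rosenstein, \emph{Linear Orderings}, Academic Press, 1982.

\bibitem[Roy]{Roy} P.~Roy, \emph{A countable connected Urysohn space with a dispersion point}, Duke Math. J. \textbf{33} (1966), 331--333.

\bibitem[Vel]{Vel} N.~V. Veli\v{c}ko, \emph{$H$-closed topological spaces}, Mat. Sb. \textbf{70} (1966), 98--112.

\bibitem[Vig]{Vig} G.~Viglino, \emph{$\overline T_n$-spaces}, Kyungpook Math. J. \textbf{11} (1971), 33--35.

\end{thebibliography}

\end{document}
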